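\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of attraction for random walks\\ with super-linear reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Cotar and Thacker [\textit{Ann.\ Probab.} (2017)], conjectured by Sellke: on a graph of bounded degree, an edge-reinforced random walk with reciprocally summable weights is eventually confined to one edge. The proof consists of two first-moment estimates. The first applies an inequality of Cotar and Limic [\textit{Ann.\ Appl.\ Probab.} (2009)] at the step where a second edge exceeds $m$ traversals. The second bounds the expected size of the range.

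For arbitrary real initial weights, the statement of Cotar and Thacker lacks a boundedness condition, which holds automatically in Sellke's setting. We show by an example that the statement is false without it.

The same two estimates give attraction to two vertices for vertex-reinforced walks, under weaker growth conditions than before on triangle-free and bipartite graphs.
\end{abstract}

\smallskip
\noindent{\bf AMS subject classification:} 60G50, 60K35

\smallskip
\noindent\textit{Key words and phrases:} reinforced random walk, strong reinforcement, attracting edge, Sellke's conjecture, first-moment method

\section{Introduction}

Throughout, $\GG=(V,E)$ is a connected, locally finite simple graph with at least one edge. It may be finite or infinite. We write $u\sim v$ when $\{u,v\}\in E$, and $D$ for the supremum of the degrees. We set $\bN=\{0,1,2,\ldots\}$.

Both models below are nearest-neighbour walks $(I_k)_{k\ge0}$ started at a fixed vertex $v_0$, with natural filtration $(\FF_k)$. Both depend on a weight function $w:[0,\infty)\to(0,\infty)$. Let $\tau_v=\inf\{k\ge0:I_k=v\}$, and let $\RR=\{v:\tau_v<\infty\}$ be the \textit{range}. If the first visit to $v'\ne v_0$ is made by a step from $v$, we call $v'$ a \textit{child} of $v$, and $v$ the \textit{parent} of $v'$.

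\subsection{Edge-reinforced random walk}

Each edge $e$ has a real initial weight $\ell_0^e\ge0$, and we abbreviate $w_e(i)=w(\ell_0^e+i)$ for $i\in\bN$. Let $N_k^e$ count the traversals of $e$, in either direction, during the first $k$ steps, and let $N_k=(N_k^e)_{e\in E}$. The edge-reinforced random walk (ERRW) moves as follows: on $\{I_k=u\}$, for $e=\{u,v\}\in E$,
\begin{equation}\label{rulee}
\PP(I_{k+1}=v\mid\FF_k)=\frac{w_e(N_k^e)}{W_u(N_k)},\qquad\text{where } W_u(x)=\sum_{f\ni u}w_f(x_f).
\end{equation}

\subsection{Vertex-reinforced random walk}

Here the initial weights $\ell_0^v\ge0$ are attached to vertices, and $w_v(i)=w(\ell_0^v+i)$. Let $N_k^v$ count the visits to $v$ at times $1,\ldots,k$, and let $N_k=(N_k^v)_{v\in V}$. The vertex-reinforced random walk (VRRW) moves as follows: on $\{I_k=u\}$, for $v\sim u$,
\begin{equation}\label{rulev}
\PP(I_{k+1}=v\mid\FF_k)=\frac{w_v(N_k^v)}{W_u(N_k)},\qquad\text{where } W_u(x)=\sum_{z\sim u}w_z(x_z).
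\end{equation}

\subsection{Main results}

\subsubsection{Edge-reinforced random walk}

Let $\GG_\infty$ be the set of edges traversed infinitely often. By local finiteness, $|\GG_\infty|=1$ if and only if the walk eventually stays on a single edge, the \textit{attracting edge}. The hypotheses of Cotar and Thacker \cite{CT} are
\begin{equation}\label{A}
S:=\sup_{e\in E}\sum_{i\ge1}\frac1{w_e(i)}<\infty
\qquad\text{and}\qquad
\sup_{e\in E}w_e(0)<\infty .
\end{equation}
We also consider the condition
\begin{equation}\label{A1}
\sup_{e\in E}w_e(1)<\infty .
\end{equation}
This is trivial if the $\ell_0^e$ take finitely many values. It follows from \eqref{A} if the $\ell_0^e$ are integers, or if $w$ is non-decreasing, because \eqref{A} then forces the $\ell_0^e$ to be bounded.

\begin{theorem}\label{mainedge}
Consider the ERRW on a connected graph of bounded degree, and assume \eqref{A}.
\begin{itemize}
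\item[(a)] Almost surely, $|\GG_\infty|=1$ if and only if $\RR$ is finite.
\item[(b)] If \eqref{A1} holds, then $\EE|\RR|<\infty$, and hence
\begin{equation}\label{attract}
\PP(|\GG_\infty|=1)=1.
\end{equation}
\end{itemize}
\end{theorem}

The proof uses only the sequences $w_e(\cdot)$, so each edge may have its own weight function.

For a reciprocally summable $w$ and equal initial weights, \eqref{attract} was proved on $\mathbb Z$ by Davis \cite{Davis} and on $\mathbb Z^d$ by Sellke \cite{Sellke}. Sellke's argument covers graphs of bounded degree without odd cycles, and he conjectured that odd cycles make no difference. Limic \cite{Limic} confirmed this for power weights, and Limic and Tarr\`es \cite{LT} for a class containing all non-decreasing weights. The conjecture was settled in \cite{CT}, and we know of no other earlier proof of the general case.

Theorem 1.1 of \cite{CT} asserts \eqref{attract} under \eqref{A} alone. Its proof, however, uses \eqref{A1} tacitly: in \cite[Lemma 2.7]{CT}, the edge along which the walk has just arrived is given the weight $w_e(0)$ instead of $w_e(1)$. Sellke's conjecture is unaffected, but for general real initial weights the condition cannot be omitted.

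\begin{proposition}\label{example}
There are a tree with $D=8$, a weight function and initial weights satisfying \eqref{A}, for which $\PP(|\GG_\infty|=1)<1$.
\end{proposition}

\subsubsection{Vertex-reinforced random walk}

For the VRRW our boundedness condition is
\begin{equation}\label{V}
\sup_{v\in V}w_v(i)<\infty\qquad\text{for each } i\in\bN .
\end{equation}

\begin{theorem}\label{mainvert}
Consider the VRRW on a connected graph of bounded degree. Assume \eqref{V} and
\begin{equation}\label{moment}
\sup_{v\in V}\sum_{i\ge1}\frac{i}{w_v(i)}<\infty .
\end{equation}
Then almost surely the walk eventually alternates between two neighbouring vertices.
\end{theorem}

This is Theorem 1.2 of \cite{CT}, except that \eqref{V} is required there only for $i=0$. As above, the two versions coincide if the initial weights are integers, if they take finitely many values, or if $w$ is non-decreasing. Without \eqref{V} we obtain the conclusion only on the event that $\RR$ is finite (Theorem \ref{finvert}), and we do not know whether this event must have probability one. For that point \cite{CT} appeals to an extension, not written out, of a theorem of Bena\"im, Raimond and Schapira \cite[Theorem 5.1]{BRS}.

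Summability of $1/w$ alone is not enough here. On a triangle with $w(i)=(1+i)^\rho$, $1<\rho<2$, all three vertices are visited infinitely often with positive probability \cite{BRS}. In the absence of triangles, \eqref{moment} can be relaxed.

\begin{cor}\label{special}
Theorem \ref{mainvert} remains true if \eqref{moment} is replaced by either of the following:
\begin{itemize}
\item[(a)] $\GG$ is triangle-free and $\sup_v\sum_{i\ge1}i^{1/3}/w_v(i)<\infty$;
\item[(b)] $\GG$ is bipartite, and the series $\sum_{i\ge1}1/w_v(i)$ is bounded and converges uniformly in $v$.
\end{itemize}
\end{cor}

Corollaries 1.4 and 1.6 of \cite{CT} require the exponent $1/2$ in both cases. For bipartite graphs they alternatively allow summability together with $\sup_{v,i}i/w_v(i)<\infty$. For integer initial weights, our condition on the series in (b) is just $\sum_i1/w(i)<\infty$.

\subsubsection{Strategy of the proof}

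The starting point is an inequality of Cotar and Limic \cite[Proposition 19]{CL}, which we reprove in a few lines. The idea of deducing attraction from it is due to Cotar and Thacker, as is its vertex version \cite[Proposition 3.1]{CT}. They apply it at a fixed time, estimate the laws of the order statistics of $N_k$, and integrate these against an auxiliary unbounded function.

We apply it instead to a single, well-chosen step. The probability of traversing $e$ at a moment when the counts equal $x$ is at most a constant times $\prod_{f\ne e}1/w_f(x_f)$. This is summable in every coordinate except $x_e$. If two edges are traversed infinitely often, consider the step at which the later of the two receives its $(m+1)$th traversal. At that step the non-summable coordinate equals $m$, and another coordinate exceeds $m$. A union bound therefore gives the tail of a convergent series.

For the range, we use the classical fact that the walk may be trapped on a new edge as soon as it meets one \cite{Sellke,CT}. We bound the probability that $v'$ is a child of $v$ by a constant times the probability of such a trap on $\{v,v'\}$. The trapping events are disjoint, so the expected range is finite.

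Section \ref{secedge} contains the whole proof of Theorem \ref{mainedge}. Section \ref{secvert} treats the VRRW. Proposition \ref{example}, which is not used elsewhere, is proved in the Appendix.

\section{Strong edge reinforcement on general graphs}\label{secedge}

\subsection{Analysis on finite subgraphs}

Let $x\in\bN^E$ have finite support. Write $|x|=\sum_ex_e$, let $\delta_e$ be the unit vector at $e$, and put
\[
a_e(i)=\frac{w_e(0)}{w_e(i)},\qquad \pi(x)=\prod_{e\in E}a_e(x_e).
\]
Only finitely many factors differ from $1$. The counts can equal $x$ only at time $|x|$, so the probability of stepping from $u$ to $v$ while they equal $x$ is
\[
q(x;u,v)=\PP\big(N_{|x|}=x,\ I_{|x|}=u,\ I_{|x|+1}=v\big).
\]
The following is a form of the Cotar--Limic inequality, and the induction is theirs.

\begin{proposition}\label{bounde}
Let $c=1/W_{v_0}(0)$. For every $x$ and every edge $e=\{u,v\}$,
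\begin{equation}\label{stepe}
q(x;u,v)\le c\,\pi(x)\,w_e(x_e)=c\,w_e(0)\prod_{f\ne e}a_f(x_f).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|x|$. The case $x=0$ follows from \eqref{rulee}. For $x\ne0$, decompose according to the edge $f=\{z,u\}$ by which the walk arrived at $u$:
\[
q(x;u,v)=\frac{w_e(x_e)}{W_u(x)}\sum_{f=\{z,u\}:\ x_f\ge1}q(x-\delta_f;z,u).
\]
The bound \eqref{stepe} for the edge $f$ does not depend on the coordinate $x_f$. Hence the induction hypothesis gives $q(x-\delta_f;z,u)\le c\,\pi(x)w_f(x_f)$, and the sum is at most $c\,\pi(x)W_u(x)$.
\end{proof}

\begin{theorem}\label{finedge}
Assume that $\sum_i1/w_e(i)<\infty$ for every edge $e$. Then $|\GG_\infty|=1$ almost surely on the event that $\RR$ is finite.
\end{theorem}

\begin{proof}
Fix a finite set $F\subseteq E$ and distinct edges $e,f\in F$. Let $B_m(e,f)$ be the event that the walk uses only edges of $F$ and that, for some $k$,
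\[
N_k^e=m,\qquad N_k^f>m,\qquad \{I_k,I_{k+1}\}=e .
\]
Sum \eqref{stepe} over the two directions of $e$ and over all $x$ supported in $F$ with $x_e=m<x_f$. This gives
\[
\PP(B_m(e,f))\le 2c\,w_e(0)\Big(\sum_{i>m}a_f(i)\Big)\prod_{g\in F\setminus\{e,f\}}\ \sum_{i\ge0}a_g(i)\ \longrightarrow\ 0\qquad(m\to\infty).
\]
If the walk uses only edges of $F$ and $e,f\in\GG_\infty$, then for every $m$ one of $e,f$ receives its $(m+1)$th traversal after the other. Thus $B_m(e,f)\cup B_m(f,e)$ occurs for every $m$, which has probability zero. There are countably many choices of $(F,e,f)$, so $|\GG_\infty|\le1$ almost surely when $\RR$ is finite. Finally, a walk with finite range traverses some edge infinitely often.
\end{proof}

\subsection{Attraction to one edge on graphs of bounded degree}

For $v\sim v'$, define the trapping event
\begin{equation}\label{trap}
T(v,v')=\big\{\tau_v<\tau_{v'},\ \text{and } I_k\in\{v,v'\}\text{ for all }k\ge\tau_v\big\}.
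\end{equation}
On $T(v,v')$, the last two vertices to be discovered are $v$ and $v'$, in this order. These events are therefore pairwise disjoint.

\begin{lemma}\label{rangee}
Assume $D<\infty$, \eqref{A} and \eqref{A1}, and let $B=D\sup_e\max\{w_e(0),w_e(1)\}$. Then
\[
\EE|\RR|\le1+D+BS\exp(BS).
\]
\end{lemma}

\begin{proof}
Fix $v\ne v_0$ and an edge $f=\{v,v'\}$, and let $U=\{\tau_v<\tau_{v'}\}$. On $U$, every edge at $v$ or $v'$ has been traversed at most once by time $\tau_v$. Requiring every later step to use $f$, we get
\begin{equation}\label{lower}
\PP(T(v,v'))\ge\PP(U)\,\frac{w_f(0)}{B}\prod_{i\ge1}\frac{w_f(i)}{w_f(i)+B}\ge\PP(U)\,\frac{w_f(0)}{B}\exp(-BS).
\end{equation}

Next, let $e$ be the edge joining $v$ to its parent. We compare departures along $f$ and along $e$, as in the martingale of \cite[Lemma 7]{LT}. On the event $\{I_k=v,\ k<\tau_{v'}\}\subseteq U$,
\begin{equation}\label{compare}
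\PP(I_{k+1}=v'\mid\FF_k)=\frac{w_f(0)}{W_v(N_k)}
=w_f(0)\,\EE\bigg[\frac{\one\{\{I_k,I_{k+1}\}=e\}}{w_e(N_k^e)}\,\bigg|\,\FF_k\bigg].
\end{equation}
Integrate over this event and sum over $k$. On the right $N_k^e\ge1$, and each value of $N_k^e$ contributes at most once, since a traversal of $e$ increases it. Together with \eqref{lower}, this gives
\[
\PP(v'\text{ is a child of }v)\le w_f(0)\,S\,\PP(U)\le BS\exp(BS)\,\PP(T(v,v')).
\]
Apart from $v_0$ and its neighbours, each vertex of $\RR$ is a child of some $v\ne v_0$. Summing over $(v,v')$ and using $\sum\PP(T(v,v'))\le1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainedge}]
A walk with an attracting edge has finite range, so (a) follows from Theorem \ref{finedge}. Part (b) follows from (a) and Lemma \ref{rangee}.
\end{proof}

\section{Strong vertex reinforcement on general graphs}\label{secvert}

\subsection{Analysis on finite subgraphs}

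We keep the notation $|x|$, $\delta_v$, $a_v$, $\pi$ and $q$, now for finitely supported $x\in\bN^V$. The next bound is a form of \cite[Proposition 3.1]{CT}.

\begin{proposition}\label{boundv}
Let $c=1/(w_{v_0}(0)W_{v_0}(0))$. For every $x$ and all $u\sim v$,
\begin{equation}\label{stepv}
q(x;u,v)\le c\,\pi(x)\,w_u(x_u)\,w_v(x_v)=c\,w_u(0)\,w_v(0)\prod_{z\ne u,v}a_z(x_z).
\end{equation}
\end{proposition}

\begin{proof}
The case $x=0$ follows from \eqref{rulev}. For $x\ne0$ we may assume $x_u\ge1$, since otherwise $q(x;u,v)=0$. The bound \eqref{stepv} for a pair $(z,u)$ does not depend on $x_u$. Induction on $|x|$ therefore gives
\[
q(x;u,v)=\frac{w_v(x_v)}{W_u(x)}\sum_{z\sim u}q(x-\delta_u;z,u)
\le\frac{w_v(x_v)}{W_u(x)}\sum_{z\sim u}c\,\pi(x)\,w_z(x_z)\,w_u(x_u),
\]
which is \eqref{stepv}.
\end{proof}

Two coordinates are now missing from the product. We fix one of them as before, and control the other by a parity argument.

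\begin{theorem}\label{finvert}
Let $\alpha=0$ if $\GG$ is bipartite, $\alpha=1/3$ if $\GG$ is triangle-free but not bipartite, and $\alpha=1$ otherwise. Assume that $\sum_i(1+i)^\alpha/w_v(i)<\infty$ for every $v$. Then, almost surely on the event that $\RR$ is finite, the walk eventually alternates between two neighbouring vertices.
\end{theorem}

\begin{proof}
Fix a finite set $F\subseteq V$, neighbours $u,v\in F$ and $m\in\bN$. Put $F'=F\setminus\{u,v\}$.

\smallskip
\noindent\textbf{Step 1:} Let $y\in\bN^{F'}$ and $Y=\prod_{z\in F'}(1+y_z)^\alpha$. Consider all paths in $F$, of any length $k$, for which $N_k^v=m$ and $N_k$ equals $y$ on $F'$. We claim that $N_k^u$ takes at most $(2|F|+3)Y$ values on these paths.

Choose a set $H$, with $\{u,v\}\subseteq H\subseteq F$, as follows. If $\alpha=1$, take $H=\{u,v\}$. If $\alpha=0$, take $H=F$. If $\alpha=1/3$, add to $\{u,v\}$ two vertices of $F'$ with the largest values of $y$, or all of $F'$ if $|F'|<2$. In each case $H$ induces a bipartite graph, and $y_z\le Y$ for every $z\in F\setminus H$. Hence $s:=\sum_{z\in F\setminus H}y_z\le|F|Y$.

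The $s$ visits to $F\setminus H$ cut the times $1,\ldots,k$ into at most $s+1$ stretches. During each stretch the walk alternates between the two classes of $H$, so the total numbers of visits to the two classes differ by at most $s+1$. Every count other than $N_k^u$ is prescribed. This leaves at most $2s+3\le(2|F|+3)Y$ values for $N_k^u$.

\smallskip
\noindent\textbf{Step 2:} Let $B_m(u,v)$ be the event that $\RR\subseteq F$ and that, for some $k$,
\[
I_k=u,\qquad I_{k+1}=v,\qquad N_k^v=m,\qquad \sum_{z\in F'}N_k^z>m .
\]
By \eqref{stepv} and Step 1,
\[
\PP(B_m(u,v))\le c\,w_u(0)\,w_v(0)\,(2|F|+3)\sum_{y\in\bN^{F'}:\ |y|>m}\ \prod_{z\in F'}(1+y_z)^\alpha a_z(y_z).
\]
This is the tail of a convergent series, so it tends to $0$ as $m\to\infty$.

Suppose that $\RR\subseteq F$ and that three vertices are visited infinitely often. For any $m$, let $k+1$ be the first time at which three counts exceed $m$, and let $u=I_k$, $v=I_{k+1}$. Then $N_k^v=m$, and two other counts exceed $m$ at time $k$. At least one of these belongs to a vertex other than $u$, so $B_m(u,v)$ occurs. Since $F$ contains finitely many pairs $(u,v)$, the supposed event has probability zero. A union over the countably many sets $F$ completes the proof.
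\end{proof}

\subsection{Attraction to two vertices on graphs of bounded degree}

A newly discovered vertex may now have much-visited neighbours, which obstruct a trap. Such neighbours also make further discoveries unlikely. This dichotomy comes from \cite[Theorem 5.1]{BRS}, which adapts an argument of Volkov \cite{Volkov}. We combine it with the count used in Lemma \ref{rangee}.

\begin{lemma}\label{rangev}
Assume $D<\infty$ and \eqref{V}. If the series $\sum_{i\ge1}1/w_v(i)$ is bounded and converges uniformly in $v$, then $\EE|\RR|<\infty$.
\end{lemma}

\begin{proof}
Let $S=\sup_v\sum_{i\ge1}1/w_v(i)$ and $\varepsilon=1/(2D^2)$. Choose $K\ge2$ such that $w_u(0)\sum_{i\ge K}1/w_z(i)\le\varepsilon$ for all $u,z\in V$. Put $B=D\sup_v\max_{i<K}w_v(i)$ and $C=BS\exp(2BS)$.

Let $u'$ and $z$ be distinct neighbours of $u$. As in \eqref{compare}, on $\{I_k=u,\ k<\tau_{u'}\}$ we have
\[
\PP(I_{k+1}=u'\mid\FF_k)=w_{u'}(0)\,\EE\big[\one\{I_{k+1}=z\}/w_z(N_k^z)\mid\FF_k\big].
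\]
For a stopping time $\tau$, summing over $k\ge\tau$ shows that, on $\{\tau<\tau_{u'}\}$,
\begin{equation}\label{race}
\PP(u'\text{ is a child of }u\mid\FF_\tau)\le w_{u'}(0)\sum_{i\ge N_\tau^z}\frac1{w_z(i)} .
\end{equation}

For distinct vertices $v\sim v'\sim v''$, let $L(v,v',v'')$ be the event that $v'$ is a child of $v$ and $v''$ is a child of $v'$. With $T$ as in \eqref{trap}, we claim that on $\{2\le\tau_v<\infty\}$,
\begin{equation}\label{grand}
\PP(L(v,v',v'')\mid\FF_{\tau_v})\le\varepsilon+C\,\PP(T(v,v')\mid\FF_{\tau_v}).
\end{equation}
We may assume that $v'$ and $v''$ are unvisited at time $\tau_v$, as otherwise the left side vanishes.

\smallskip
\noindent\textit{Case 1:} Some neighbour $z$ of $v$ or of $v'$ has $N_{\tau_v}^z\ge K$. Then $z\ne v',v''$. Applying \eqref{race} at time $\tau_v$, with $(u,u')=(v,v')$ or $(v',v'')$ respectively, bounds the left side of \eqref{grand} by $\varepsilon$.

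\smallskip
\noindent\textit{Case 2:} There is no such neighbour. As in \eqref{lower},
\[
\PP(T(v,v')\mid\FF_{\tau_v})\ge\frac{w_{v'}(0)}{B}\prod_{i\ge1}\frac{w_v(i)}{w_v(i)+B}\cdot\frac{w_{v'}(i)}{w_{v'}(i)+B}\ge\frac{w_{v'}(0)}{B}\exp(-2BS).
\]
The parent $z$ of $v$ has $N_{\tau_v}^z\ge1$, because $\tau_v\ge2$. So \eqref{race}, with $(u,u')=(v,v')$, bounds the left side of \eqref{grand} by $Sw_{v'}(0)$. This proves the claim.

\smallskip
Let $r_n=\sum_v\PP(\tau_v\le n)$, which is at most $n+1$. A vertex at distance at least $4$ from $v_0$ that is visited by time $n$ has a grandparent $v$ with $2\le\tau_v\le n$. Integrate \eqref{grand} over $\{2\le\tau_v\le n\}$ and sum over $(v,v',v'')$. Since the trapping events are disjoint,
\[
r_n\le(D+1)^3+\varepsilon D^2r_n+CD .
\]
As $\varepsilon D^2=1/2$, we conclude that $\EE|\RR|=\lim_nr_n\le2(D+1)^3+2CD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainvert} and Corollary \ref{special}]
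For $\alpha>0$ and $K\ge1$ we have $\sum_{i\ge K}1/w_v(i)\le K^{-\alpha}\sum_{i\ge1}i^\alpha/w_v(i)$. Hence Lemma \ref{rangev} applies in all three cases, and $\RR$ is almost surely finite. Theorem \ref{finvert} now gives the result.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{example}]
\textbf{Step 1: The weights.} Take the rooted tree in which the root $v_0$ has one child $v_1$, and every other vertex has seven children. For $v\ne v_0$, let $e(v)$ be the edge from $v$ to its parent, and let $n=n_v$ be a positive integer chosen below. Set
\[
w_{e(v)}(0)=1,\qquad w_{e(v)}(2j-1)=\frac{(n+j)^2}{n},\qquad w_{e(v)}(2j)=\frac{(n^2+j)^2}{3n^2}\qquad(j\ge1).
\]
Then \eqref{A} holds, with $S\le1+3$. These sequences come from a single function $w$: choose distinct initial weights $\ell_0^e\in(0,1)$, put $w(\ell_0^e+i)=w_e(i)$, and define $w>0$ arbitrarily elsewhere.

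\smallskip
\noindent\textbf{Step 2: Rubin's construction} \cite{Davis,Sellke}. Let $\xi_i(v)$, for $i\in\bN$ and $v\ne v_0$, be independent exponential variables with rates $w_{e(v)}(i)$. For $1\le j\le\infty$, put
\[
t_j^\downarrow(v)=\sum_{0\le i<j}\xi_{2i}(v),\qquad t_j^\uparrow(v)=\sum_{0\le i<j}\xi_{2i+1}(v).
\]
For finite $j$, place the marks $t_j^\uparrow(v)$ at $v$ and the marks $t_j^\downarrow(v)$ at the parent of $v$, and label them all by $e(v)$. At each step the walk takes the smallest unused mark at its current vertex and follows the edge with that label. On a tree, the traversals of an edge alternate in direction, starting downwards. By the lack of memory of the exponential law, this walk is therefore the ERRW.

The variances of the $\xi_i(v)$, $i\ge1$, sum to at most $12/n$. Computing the means, we see that as $n\to\infty$,
\[
t_n^\uparrow\to\tfrac12,\qquad t_\infty^\uparrow\to1,\qquad t_n^\downarrow-\xi_0\to0,\qquad t_\infty^\downarrow-\xi_0\to3
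\]
in probability. By a union bound, we can choose the $n_v$ so large that, with positive probability,
\begin{equation}\label{good}
t_{n_v}^\uparrow(v)>\tfrac13,\qquad t_{n_v}^\downarrow(v)-\xi_0(v)<\tfrac16,\qquad t_\infty^\uparrow(v)<2<t_\infty^\downarrow(v)-\xi_0(v)\qquad\text{for all }v\ne v_0 .
\end{equation}
This event is independent of the variables $\xi_0(v)$.

Call $v$ \textit{open} if $\xi_0(v)<1/6$. Vertices are open independently, with probability $1-\exp(-1/6)>1/7$, so open lines of descent form a supercritical branching process. Thus, with positive probability, \eqref{good} holds and there is an infinite descending path $v_0,v_1,v_2,\ldots$ with $v_2,v_3,\ldots$ open. We work on this event.

\smallskip
\noindent\textbf{Step 3: There is no attracting edge.} Suppose that there is one. Each $v\ne v_0$ carries infinitely many marks below $2$, so no mark above $2$ is ever used there. By \eqref{good}, the walk then steps from $v$ to each of its children only finitely often. The attracting edge must therefore be $\{v_0,v_1\}$. In particular, every downward step is later reversed.

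We show by induction that the walk steps from $v_i$ to $v_{i-1}$ at least $n_{v_i}$ times, for every $i\ge1$. This is clear for $i=1$. If it holds for $i$, then by \eqref{good} all marks below $1/3$ at $v_i$ are used. Since $v_{i+1}$ is open, these include $t_j^\downarrow(v_{i+1})$ for all $j\le n_{v_{i+1}}$. The walk thus steps from $v_i$ to $v_{i+1}$ at least $n_{v_{i+1}}$ times, and returns as often.

Hence every $v_i$ is visited. This is a contradiction, because a walk with an attracting edge has finite range.
\end{proof}

\end{document}
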